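# The Bandwidth–Sub-Packetization Tradeoff of Constant-Rate Reed–Solomon Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least bandwidth $B$, in $\mathbb F_q$-symbols, with which a Reed–Solomon (RS) code of length $n$ and constant rate over $\mathbb F_{q^m}$ can be repaired linearly. The classical lower bounds give only $B=\Omega(n+m)$. We prove two new lower bounds, valid for every evaluation set, and give constructions that match or nearly match them. For rates below $1/2$ and fixed $q$, we determine the tradeoff over the whole range of $m$, for an infinite sequence of lengths:
$$B=\Theta\!\left(m+\frac{n\log n}{\log\left(2+(n\log n)/m\right)}\right).$$
At every constant rate, the largest symbol that can be repaired with $b$ bits per helper has $n^{1-\tilde\Theta(1/b)}$ bits. We also show that rate $1/2$ is a threshold when $q$ may grow. Below it, bandwidth $O(n)$ is possible with $m=\Theta(n)$. Above it, the largest possible $m$ is $n\exp(-(\log n)^{1/2+o(1)})$. Consequently, high-rate RS codes cannot come within a constant factor of the tradeoff attained by MDS array codes.

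## I. Introduction

In a storage system based on an $[n,k]$ MDS code over $\mathbb F_{q^m}$, each node holds $m$ symbols of $\mathbb F_q$, and $m$ is called the *sub-packetization*. The number of $\mathbb F_q$-symbols downloaded to rebuild a failed node is the *repair bandwidth*. By the cut-set bound [2], it is at least $m(n-1)/(n-k)$. This paper concerns RS codes of constant rate $R$, for which that bound is $\Theta(m)$.

The two ends of the range of $m$ are well understood. For $m=\log_q n$, Guruswami and Wootters [3] and Dau and Milenkovic [4] gave optimal linear schemes, with bandwidth $\Theta(n)$. At the other end, Tamo, Ye and Barg [5] met the cut-set bound with $m=\exp((1+o(1))n\log n)$, and proved that such growth is needed for equality (see [6], [7] for sharper results). Guruswami and Jiang [8] came within a factor $1+\varepsilon$ of the cut-set bound with $m=n^{O(1/\varepsilon)}$.

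Much less is known in between. Li, Wang and Jafarkhani [9] used evaluation sets made of cosets of a subfield. Berman, Buzaglo, Dor, Shany and Tamo [1] treated evaluation sets that are subspaces, and emphasized the need to understand the tradeoff between $m$ and the bandwidth. At constant rate and fixed $q$, their bandwidth is $\Theta(nm/\log n)$. To our knowledge, no lower bound of larger order than $n+m$ was known for any $m$. For general MDS array codes over large fields, the order $n+m$ is attained already at $m=n-k$, by the codes of Guruswami and Rawat [10].

We show that RS codes obey a different tradeoff. Our first lower bound (Theorem 5) states that repairing even one node with bandwidth $B$ requires
$$m\le 2B\exp\left(-c\,\frac{n\log_q n}{B}\right),$$
where $c>0$ depends only on the rate. For $R<1/2$ and fixed $q$, this bound is tight up to a constant factor in $B$ over the whole range of $m$ (Theorem 12).

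The bound is nearly tight at every constant rate. It shows that $b$ bits per helper can repair symbols of at most about $n^{1-\Omega(1/b)}$ bits, and we construct codes evaluated on subspaces that reach $n^{1-O((\log b)/b)}$ bits (Corollary 9). Thus the $O(n)$-bit bandwidth that [3] obtained for symbols of $\log n$ bits persists up to $n^{1-\gamma}$ bits for every $\gamma>0$, but not up to $n^{1-o(1)}$ bits.

Our second lower bound (Theorem 6) applies to rates above $1/2$ and does not weaken as $q$ grows. It shows that repairing all nodes with bandwidth $O(n)$ forces $n/m\ge\exp((\log n)^{1/2-o(1)})$. The exponent $1/2$ is optimal, and no such loss occurs below rate $1/2$ (Corollary 13). A barrier near rate $1/2$ is known for linear codes that meet the cut-set bound exactly with one symbol per helper [11]. By [10], that barrier disappears for array codes once a constant factor is allowed. For RS codes it remains.

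The first bound rests on an estimate for subspace subcodes of RS codes. For cyclic codes, the dimension of such subcodes is found by counting cyclotomic cosets [12], [13]. We replace that count by a concavity argument that needs no structure in the evaluation set. The second bound studies products of repair schemes. Products of subspace subcodes were used in cryptanalysis in [14], and we also use a linear form of Petridis's argument [15], [16].

Section II recalls the repair criterion. Section III develops the tools, and Section IV proves the lower bounds. The constructions appear in Section V and numerical examples in Section VI. Section VII lists the gaps that remain.

## II. Preliminaries

Throughout, $F=\mathbb F_{q^m}$, and $\log$ denotes the binary logarithm. Subspaces and dimensions are over $\mathbb F_q$ unless stated otherwise. We write $F[X]_{<r}$ for the polynomials of degree less than $r$. For subspaces $E,W\subseteq F[X]$, the span of all products is denoted by $EW$, and the $s$-fold product of $E$ by $E^s$. We put $W(\alpha)=\{f(\alpha):f\in W\}$.

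We use *Moore's criterion*: elements $w_1,\dots,w_l$ of a field containing $\mathbb F_q$ are linearly independent over $\mathbb F_q$ if and only if $\det(w_i^{q^{t-1}})_{1\le i,t\le l}\ne0$.

### A. Reed–Solomon Codes

For $A\subseteq F$ of size $n$, the code $\mathsf{RS}(A,k)$ consists of the evaluations of $F[X]_{<k}$ on $A$. Its redundancy is $r=n-k$, and we identify its nodes with the points of $A$. With $\lambda_\alpha=\prod_{\alpha'\in A\setminus\{\alpha\}}(\alpha-\alpha')^{-1}$, we have
$$\sum_{\alpha\in A}\lambda_\alpha g(\alpha)=0\qquad\text{whenever }\deg g\le n-2. \tag{1}$$

### B. Linear Repair Schemes

In a *linear repair scheme* for node $a$, each node $\alpha\ne a$ sends the values of $b_\alpha$ $\mathbb F_q$-linear functionals of its content, and these values determine the content of $a$. The bandwidth is $B=\sum_\alpha b_\alpha$. The numbers $b_\alpha$ need not be equal.

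**Theorem 1** ([3]). *Node $a$ of $\mathsf{RS}(A,k)$ has such a scheme if and only if there is a subspace $W\subseteq F[X]_{<r}$ with $W(a)=F$ and $\dim W(\alpha)\le b_\alpha$ for all $\alpha\in A\setminus\{a\}$.*

We may take $\dim W=m$, and we then call $W$ a *repair space* for $a$. No nonzero element of a repair space vanishes at $a$. Since a nonzero element of $W$ has fewer than $r$ roots, $B\ge\max\{k,m\}$.

## III. Polynomials With Values in Small Subspaces

### A. A Dimension Bound

**Proposition 2.** *Let $|A|=n$, $k\ge4$ and $r=n-k\ge 1$. For $\alpha\in A$, let $V_\alpha\subseteq F$ be a subspace of dimension at most $b$, and put $N=\sum_\alpha\dim V_\alpha$. Then $D=\{f\in F[X]_{<r}: f(\alpha)\in V_\alpha\text{ for all }\alpha\in A\}$ satisfies*
$$\dim D\le N\left(1+\frac{k}{8n}\right)^{-\lfloor \log_q(k/4)/b\rfloor}.$$

*Proof.* Choose a basis $(\beta_{\alpha,i})_i$ of each $V_\alpha$. Let $\Omega=F^N$, with coordinates indexed by the pairs $(\alpha,i)$. Subspaces of $\Omega$ and their dimensions are over $F$.

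Let $v=(\lambda_\alpha\beta_{\alpha,i})\in\Omega$. Let $x$ be the operator that multiplies coordinate $(\alpha,i)$ by $\alpha$, and let $\sigma$ raise every coordinate to the power $q$. The map $\sigma$ is a semilinear bijection, so it preserves dimensions. For real $z>0$, define
$$H_t(z)=\operatorname{Span}_F\{\sigma^t(x^ev):0\le e<z\}.$$

Expanding the values of $f$ in the chosen bases embeds $D$ in $\mathbb F_q^N$. By (1), the image is orthogonal to $H_0(k)$. Since $\sigma$ fixes the image, it is orthogonal to every $H_t(k)$. Vectors of $\mathbb F_q^N$ that are independent over $\mathbb F_q$ are independent over $F$. Therefore
$$\dim D\le\operatorname{codim}Y\qquad\text{for every }Y\subseteq\textstyle\sum_t H_t(k). \tag{2}$$

Put $\Omega_t=H_t(n)$. By the Vandermonde determinant, $\Omega_t$ is spanned by the restrictions of $\sigma^tv$ to the individual blocks $\alpha$. Moore's criterion then gives
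$$\Omega_0+\dots+\Omega_{b-1}=\Omega. \tag{3}$$

Let $\kappa=k/(8n)$ and $s^*=b\lfloor\log_q(k/4)/b\rfloor$. We construct $Y_0=0,Y_1,\dots,Y_{s^*}$ recursively. Given $Y_{s-1}$, put $d=q^{s-1}\le k/4$ and $y=x^d$, and define
$$S_0=\sigma Y_{s-1},\qquad S_i=\sum_{j=0}^i y^jS_0+H_0(id)\quad(i\ge1).$$
Set $Y_s=S_l$, where $l=\lfloor k/(2d)\rfloor$.

We claim that $Y_s\subseteq\sum_{t<s}H_t(z_t)$, where $z_t=\frac k2\sum_{i=0}^tq^{-i}<k$. By induction, $S_0\subseteq\sum_{t=1}^{s-1}H_t(z_{t-1})$. For $1\le t<s$ and $j\le l$,
$$y^j\sigma^t(x^ev)=\sigma^t\big(x^{e+jd/q^t}v\big),$$
and $jd/q^t$ is an integer not exceeding $z_t-z_{t-1}$. Also $ld\le z_0$. This proves the claim, so (2) applies to every $Y_s$.

We have $yS_{i-1}\subseteq S_i$ and $S_{i+1}=S_i+yS_i$ for $i\ge1$. Hence $y$ maps $S_i/S_{i-1}$ onto $S_{i+1}/S_i$, and $\dim S_i$ is concave in $i\geq 0$. For $L=\lceil n/d\rceil$, the space $S_L$ contains $S_0+\Omega_0$. Moreover, $l/L\ge\kappa$. It follows that
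$$\dim Y_s-\dim Y_{s-1}\ge\kappa\dim\frac{\sigma Y_{s-1}+\Omega_0}{\sigma Y_{s-1}}. \tag{4}$$

Fix $s\ge b$ and $0\le t<b$. Use (4) at step $s-t$ and apply $\sigma^t$. Since $\sigma^{t+1}Y_{s-t-1}\subseteq Y_s$, we obtain
$$\dim Y_{s-t}-\dim Y_{s-t-1}\ge\kappa\dim\frac{Y_s+\Omega_t}{Y_s}.$$
Summing over $t$ and using (3) gives $\dim Y_s-\dim Y_{s-b}\ge\kappa\operatorname{codim}Y_s$. Equivalently,
$$\operatorname{codim}Y_s\le\operatorname{codim}Y_{s-b}/(1+\kappa).$$
Iterating up to $s=s^*$ and applying (2) completes the proof. ∎

### B. Products and Orders of Vanishing

The next lemma is a linear version of Ruzsa's inequality for sumsets. We include the proof, which follows [15] (see also [16]).

**Lemma 3.** *If $E\ne0$, $W$ and $Y$ are finite-dimensional subspaces of $F[X]$, then*
$$\dim E\cdot\dim(WY)\le\dim(EW)\cdot\dim(EY).$$

*Proof.* Choose a nonzero subspace $E'\subseteq E$ that minimizes $\rho=\dim(E'W)/\dim E'$. Let $y_1,y_2,\dots$ be a basis of $Y$, and let $Y_i$ be the span of its first $i$ elements. Put $E''=\{e\in E':ey_i\in E'Y_{i-1}\}$. Then
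$$\dim(E'Y_i)-\dim(E'Y_{i-1})=\dim E'-\dim E''.$$
Since $E''Wy_i\subseteq E'WY_{i-1}$,
$$\dim(E'WY_i)-\dim(E'WY_{i-1})\le\dim(E'W)-\dim(E''W)\le\rho(\dim E'-\dim E'').$$
Summing over $i$ gives $\dim(WY)\le\dim(E'WY)\le\rho\dim(EY)$. Finally, $\rho\le\dim(EW)/\dim E$. ∎

For a subspace $E\subseteq F[X]$, let $h_\alpha(E,j)$ be the dimension of its image in $F[X]/(X-\alpha)^j$. The following lemma says that if $E^s$ is small, then it is also locally small at most points.

**Lemma 4.** *Fix $\eta>0$ and let $n=|A|$ be sufficiently large in terms of $\eta$. Suppose that $m\le n^2$ and that $W\subseteq F[X]$ has dimension $m$. There is a subspace $E\subseteq W$ with $\dim E\ge m/2$ such that all but at most $\eta n$ points $\alpha\in A$ satisfy*
$$h_\alpha(E^s,sj)\le\frac{2\log^6n}{m}\,\dim(E^s)\,h_\alpha(E,j) \tag{5}$$
*for all powers of two $s,j\le n$.*

*Proof.* Let $\mathcal P$ be the set of these pairs $(s,j)$. Put $\delta=\eta/|\mathcal P|$ and $\lambda=m/\log^6n$. Call $E$ *stable* if, for every $(s,j)\in\mathcal P$ and every $E'\subseteq E$ of codimension at most $\lambda$, at most $\delta n$ points satisfy
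$$h_\alpha\big((E')^s,sj\big)<\tfrac12h_\alpha(E^s,sj). \tag{6}$$

Start with $E=W$. As long as $E$ is not stable, replace it by a subspace $E'$ that witnesses this. Each replacement decreases the nonnegative quantity
$$\sum_{(s,j)\in\mathcal P}\ \sum_{\alpha\in A}\log\big(1+h_\alpha(E^s,sj)\big)$$
by more than $\delta n$. Its initial value is at most $|\mathcal P|\,n\log(1+n^4)$, and $|\mathcal P|=O(\log^2n)$. The process therefore stops after $O(\log^5n)$ replacements, at a stable $E$ with $\dim E\ge m/2$.

Suppose that for some pair $(s,j)$, more than $\delta n$ points violate (5). Put $E_0=E$. As long as $E_i$ has codimension at most $\lambda$ in $E$, stability provides a point $\alpha$ that violates (5) and for which (6) fails with $E'=E_i$. Let $E_{i+1}$ consist of the elements of $E_i$ divisible by $(X-\alpha)^j$.

All elements of $E_{i+1}^s$ are divisible by $(X-\alpha)^{sj}$. Hence
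$$\dim E_i^s-\dim E_{i+1}^s\ \ge\ \tfrac12h_\alpha(E^s,sj)\ >\ \frac{\dim E^s}{\lambda}\,h_\alpha(E,j)\ \ge\ \frac{\dim E^s}{\lambda}(\dim E_i-\dim E_{i+1}).$$
Each step is strict, so the codimension eventually exceeds $\lambda$. At that point the total decrease on the left exceeds $\dim E^s$, which is impossible. Thus each pair has at most $\delta n$ exceptional points, and the lemma follows. ∎

## IV. Lower Bounds on the Repair Bandwidth

**Theorem 5.** *For every $0<R<1$ there is a constant $c>0$ such that the following holds for all sufficiently large $n$ and all $q$. If some node of an $[n,k]$ RS code over $\mathbb F_{q^m}$ with $k\ge Rn$ has a linear repair scheme of bandwidth $B$, then*
$$m\le2B\exp\left(-c\,\frac{n\log_qn}{B}\right). \tag{7}$$
*In particular, with $\Lambda=n\log_qn$,*
$$B=\Omega\left(m+\frac{\Lambda}{\log(2+\Lambda/m)}\right). \tag{8}$$

*Proof.* Let $W$ be a repair space for the node $a$, and put $b=\lfloor2B/k\rfloor$. Delete $a$ and all nodes with $\dim W(\alpha)>b$. There are fewer than $k/2$ nodes of the latter kind. The number $n'$ of remaining nodes therefore satisfies $k':=n'-r\ge k/3$.

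Apply Proposition 2 to the remaining nodes, with $V_\alpha=W(\alpha)$. We have $N\le B$ and $k'/(8n')\ge R/24$. For large $n$ we also have $k'/4\ge\sqrt n$, so $\log_q(k'/4)/b\ge R\Lambda/(4B)$. Hence
$$m=\dim W\le B\,(1+R/24)^{1-R\Lambda/(4B)},$$
which gives (7).

If $B\le\Lambda$, then (7) implies $c\Lambda\le B\ln(2\Lambda/m)$. Together with $B\ge m$, this proves (8). If $B>\Lambda$, then (8) is immediate. ∎

Theorem 5 uses only one node, and it weakens as $q$ grows. The next theorem uses the schemes of different nodes together.

**Theorem 6.** *Fix $\varepsilon>0$ and let $n$ be sufficiently large. Suppose that every node of an $[n,k]$ RS code over $\mathbb F_{q^m}$ with $k\ge(1/2+\varepsilon)n$ has a linear repair scheme of bandwidth at most $B$. The following hold, with constants depending only on $\varepsilon$.*

1. *If $B\le n(\log n)^{1/3}$, then $\log(n/m)=\Omega\big(\sqrt{\log n/\log\log n}\,\big)$.*
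2. *If $m\ge n$, then $B=\Omega\big(n\log n/(\log\log n)^3\big)$.*

*Proof.* Put $\eta=\varepsilon/2$ and $b=\lceil B/(\eta n)\rceil$. Then $b=\Theta(B/n)$ and $m\le bn$. We may assume that $m\ge\sqrt n$ and $b\le\log n$, since otherwise there is nothing to prove. Define
$$K=\frac{2nb^2\log^6n}{m}\ge2.$$

Fix a repair space $W_a$ for each node $a$. Call $\alpha\ne a$ *light for $a$* if $\dim W_a(\alpha)\le b$. At most $\eta n+1$ nodes are not light for $a$. Since $2r\le n-4\eta n$, any two nodes $a,a'$ have at least $2r$ common light nodes. An element of $W_aW_{a'}$ is determined by its values at $2r$ such nodes, and each value lies in a space of dimension at most $b^2$. Therefore
$$\dim(W_aW_{a'})\le nb^2\qquad\text{for all }a,a'\in A. \tag{9}$$

Fix a node $a_0$ and apply Lemma 4 to $W_{a_0}$ to obtain $E$. Choose a set $A'$ of $2r$ nodes that are light for $a_0$ and satisfy (5). We show that the powers of $E$ grow slowly, but that their elements have many different orders of vanishing.

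*Step 1: growth of the powers.* Let $s\le n$ be a power of two and let $\alpha\in A'$. Choose a basis of $E$ consisting of at most $b$ elements $f_1,f_2,\dots$ together with elements that vanish at $\alpha$.

A product of $2s$ basis elements that is nonzero modulo $(X-\alpha)^s$ has at least $s$ factors among the $f_i$. It is thus a monomial of degree $s$ in the $f_i$ times an element of $E^s$. There are at most $(s+1)^b$ such monomials, so
$$h_\alpha(E^{2s},s)\le(s+1)^b\,h_\alpha(E^s,s).$$

Elements of $E^{2s}$ have degree less than $2sr$. They are therefore determined by their residues modulo $(X-\alpha)^s$ for $\alpha\in A'$. Using (5) with $j=1$, and $h_\alpha(E,1)\le b$, we get
$$\dim E^{2s}\le\sum_{\alpha\in A'}h_\alpha(E^{2s},s)\le K(s+1)^b\dim E^s.$$
By induction,
$$\dim E^{2s}\le m\big(K(s+1)^b\big)^{\log(2s)}. \tag{10}$$

*Step 2: orders of vanishing.* Choose $a\in A'$ and $u\in E$ with $u(a)\ne0$. This is possible because $E\ne0$ and $|A'|\ge r$. Multiplication by $u$ is injective modulo every power of $X-a$. Hence (5) with $s=2$, together with (9), gives
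$$h_a(E,2j)\le h_a(E^2,2j)\le K\,h_a(E,j)$$
for all powers of two $j\le n$.

Now $h_a(E,1)\le b$, whereas $h_a(E,j)=\dim E\ge m/2$ for $j\ge r$. So $h_a(E,2j)>h_a(E,j)$ for at least $\log(m/(2b))/\log K$ powers of two $j$. For each such $j$, some element of $E$ has order of vanishing at $a$ in $[j,2j)$. Keeping every second one, we obtain elements with orders $0<o_1<\dots<o_L<n$ such that $o_{i+1}>2o_i$ and
$$\frac{\log n}{5\log K}\le L\le1+\log n. \tag{11}$$

The $2^L$ subset sums of the $o_i$ are distinct. Let $s$ be the least power of two with $s\ge L$. Multiplying subsets of the chosen elements and padding with $u$, we find $g_1,\dots,g_{2^L}\in E^s$ with distinct orders at $a$.

*Step 3: comparison.* Every nonzero element of $g_iW_a$ has the same order at $a$ as $g_i$. The sum of the spaces $g_iW_a$ is therefore direct, and $\dim(W_aE^s)\ge2^Lm$. On the other hand, Lemma 3 and (9) give
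$$\dim(W_aE^s)\le\frac{nb^2}{m/2}\dim E^{s+1}\le K\dim E^{2s}.$$
Combining these bounds with (10) and (11), and noting that $s=O(\log n)$, we obtain
$$\log n=O\Big(\log K\cdot\log\log n\cdot\big(\log K+b\log\log n\big)\Big). \tag{12}$$

By definition, $\log K=\log(n/m)+O(\log\log n)$. If $b=O((\log n)^{1/3})$, then (12) rules out $\log K\le b\log\log n$. Hence $\log n=O(\log^2K\cdot\log\log n)$, which proves 1). If $m\ge n$, then $\log K=O(\log\log n)$, and (12) proves 2). ∎

## V. Constructions

### A. Codes Evaluated on Subspaces

The schemes of [1], [3] and [4] divide a linearized polynomial by $X$. We divide a polynomial in several linearized polynomials by a high power of $X$, and choose the subspace so that the leading coefficients span $F$. The exponents are those that embed Reed–Muller and BCH codes in RS codes [17]. The subspace is obtained from Ore's adjoint polynomial [18].

**Lemma 7.** *Let $\mathbb F_Q\subseteq F$, and let $\theta_1,\dots,\theta_d\in F$ be linearly independent over $\mathbb F_Q$. There are an $\mathbb F_Q$-subspace $U\subseteq F$ of size $Q^d$ and polynomials $L_1,\dots,L_d\in F[X]$ such that*
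$$\deg L_i\le Q^{d-1},\qquad L_i\equiv\theta_iX\pmod{X^2},\qquad L_i(U)\subseteq\mathbb F_Q.$$

*Proof.* Write the monic polynomial whose roots form the $\mathbb F_Q$-span of the $\theta_i$ as $\sum_{l=0}^d(p_lY)^{Q^{d-l}}$, with $p_l\in F$ and $p_0=1$. Define
$$P(X)=\sum_{l=0}^dp_lX^{Q^l},\qquad c_{ij}=\sum_{l=0}^j(p_l\theta_i)^{Q^{j-l}},\qquad L_i=\sum_{j=0}^{d-1}c_{ij}X^{Q^j}.$$
Then $c_{i0}=\theta_i$, $c_{id}=0$, and $c_{ij}-c_{i,j-1}^Q=\theta_ip_j$ for $1\le j\le d$. It follows that
$$L_i-L_i^Q=\theta_iP.$$

Thus each $L_i$ maps $U=\{x\in F:P(x)=0\}$ into $\mathbb F_Q$. The same identity gives $\operatorname{Tr}_{F/\mathbb F_Q}(\theta_iP(x))=0$ for all $x\in F$ and all $i$. So the image of the $\mathbb F_Q$-linear map $P$ has codimension at least $d$, and $|U|\ge Q^d$. The degree of $P$ gives equality. ∎

**Theorem 8.** *Let $T,\Delta\ge1$ and $d\ge2$ be integers, and let $n=q^{Td}$. Let $r<n$ and $m=T\mu$ satisfy*
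$$(\Delta+1)n\le(q-1)r,\qquad d\le\mu\le\binom{\Delta+d-1}{d-1}^T.$$
*Then there is a subspace $U\subseteq\mathbb F_{q^m}$ of size $n$ such that every node of $\mathsf{RS}(U,n-r)$ has a linear repair scheme in which each helper sends one symbol of $\mathbb F_q$.*

*Proof.* Put $Q=q^T$. For $e\in\mathbb Z_{\ge0}^d$, write $|e|$ for the sum of its entries. Consider the exponent vectors
$$e=\sum_{t=0}^{T-1}q^te_t,\qquad e_t\in\mathbb Z_{\ge0}^d,\qquad |e_{T-1}|=\Delta,\qquad|e_t|=\Delta+1\ \ (t<T-1).$$
Since $\Delta+1<q$, the $e_t$ are the digit vectors of $e$. There are at least $\binom{\Delta+d-1}{d-1}^T$ such vectors $e$, and all have the same sum
$$j=(\Delta+1)\frac{Q-1}{q-1}-q^{T-1}.$$
Choose a set $\mathcal E$ of $\mu$ of them that includes, for one fixed vector $e^*$, the $d$ sums of $e^*$ with a unit vector.

The monomials $Z^e$, $e\in\mathcal E$, in the variables $Z_1,\dots,Z_d$ are independent over $\mathbb F_Q$. Their Moore determinant with respect to $Q$ is therefore a nonzero polynomial. Its total degree is $j(Q^\mu-1)/(Q-1)<(r/n)|F|$. By the Schwartz–Zippel lemma, with probability at least $1-r/n$ a uniformly random $\theta\in F^d$ makes $\{\theta^e:e\in\mathcal E\}$ a basis of $F$ over $\mathbb F_Q$.

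Fix such a $\theta$. By the choice of $\mathcal E$, its entries are independent over $\mathbb F_Q$. Take $U$ and $L_1,\dots,L_d$ from Lemma 7.

Let $e^{(i)}=\sum_tq^{(t+i)\bmod T}e_t$ be the rotation of the digits of $e$. For $c\in\mathbb F_Q$ and $e\in\mathcal E$, define
$$P_{c,e}(Z)=\sum_{i=0}^{T-1}c^{q^i}Z^{e^{(i)}}.$$
On $\mathbb F_Q^d$ this polynomial equals $\operatorname{Tr}_{\mathbb F_Q/\mathbb F_q}(cZ^e)$, so it takes values in $\mathbb F_q$. For $1\le i<T$ we have
$$|e^{(i)}|=(\Delta+1)\frac{Q-1}{q-1}-q^{i-1}>j.$$
Consequently,
$$g_{c,e}(X)=X^{-j}P_{c,e}\big(L_1(X),\dots,L_d(X)\big)$$
is a polynomial with $g_{c,e}(0)=c\,\theta^e$. Its degree is less than $(\Delta+1)Q^d/(q-1)\le r$.

The span $W$ of these polynomials satisfies $W(0)=F$, and $W(\alpha)\subseteq\alpha^{-j}\mathbb F_q$ for $\alpha\in U\setminus\{0\}$. By Theorem 1, node $0$ can be repaired as claimed. Translating $X$ by elements of $U$ handles the other nodes. ∎

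Fix a rate $R$, and put $\epsilon=1-R$ and $k=\lfloor Rn\rfloor$. For large $q$, Theorem 8 applies with $\Delta=\lfloor\epsilon(q-1)\rfloor-1\ge\epsilon q/2$. Since $\binom{\Delta+d-1}{d-1}\ge(\Delta/d)^{d-1}$, the largest admissible $m$ satisfies
$$\log\frac nm\le T\log q+Td\log\frac{2d}{\epsilon}. \tag{13}$$

**Corollary 9.** *Fix $0<R<1$ and let $k=\lfloor Rn\rfloor$. There are constants $c,C>0$ such that the following hold for every sufficiently large integer $b$.*

1. *For large $n$, if an $[n,k]$ RS code over $\mathbb F_{2^m}$ can be repaired linearly with at most $bn$ bits, then $m\le2b\,n^{1-c/b}$.*
2. *For infinitely many $n$, there is such a code with $m\ge n^{1-C(\log b)/b}$, in which each helper sends $b$ bits.*

*Proof.* Part 1) is (7) with $q=2$. For 2), use (13) with $q=2^b$, $d=b$ and arbitrary $T$, and regard the resulting scheme as $\mathbb F_2$-linear. ∎

### B. Rates Below One Half

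Here the evaluation set is a union of two cosets of a subfield, and each coset repairs the nodes of the other. Grouping nodes by subfields or cosets appears in [3], [8], [9] and [19]. To match Theorem 5, we combine it with BCH codes over an intermediate field of adjustable size.

**Lemma 10.** *If $V\subseteq F$ is a subspace of dimension $v\ge1$, then $F$ is the sum of $\lceil m/v\rceil$ scalar multiples of $V$.*

*Proof.* Let $Z$ be the sum obtained so far. If $\dim Z+v\le m$, then at most $(q^{\dim Z}-1)(q^v-1)<q^m-1$ nonzero elements $\gamma$ satisfy $Z\cap\gamma V\ne0$. So some multiple of $V$ increases the dimension by $v$. If $\dim Z+v>m$, the same count applied to the trace-orthogonal complements gives $\gamma$ with $Z+\gamma V=F$. ∎

**Proposition 11.** *Let $R<1/2$ and $\Gamma=2/(1-2R)$. Let $n=2q^\tau$ and $k\le Rn$, and let $m\ge2\tau$ be a multiple of $\tau$. For every divisor $T$ of $\tau$, there is an $[n,k]$ RS code over $\mathbb F_{q^m}$ in which every node has a linear repair scheme of bandwidth at most*
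$$\frac{n\tau}{T}+m\,\Gamma^T.$$

*Proof.* Put $Q=q^\tau$, $w=\tau/T$ and $\epsilon=1-2R$. Let $D$ be the space of polynomials in $\mathbb F_Q[X]$ of degree at most $\epsilon Q$ that map $\mathbb F_Q$ into $\mathbb F_{q^w}$. It is invariant under the substitutions $X\mapsto a\pm X$, for $a\in\mathbb F_Q$.

We first bound $\dim D$. Let $M$ be the $\mathbb F_Q$-span of the monomials $X^e$, $e<Q$, for which all $T$ base-$q^w$ digits of $e$ are at most $\epsilon(q^w-1)$. These monomials have degree at most $\epsilon Q$, and there are at least $(\epsilon q^w/2)^T=Q/\Gamma^T$ of them.

As a space of functions on $\mathbb F_Q$, the space $M$ is closed under raising to the power $q^w$, which rotates the digits. It therefore contains $\operatorname{Tr}_{\mathbb F_Q/\mathbb F_{q^w}}(cf)$ for all $c\in\mathbb F_Q$ and $f\in M$. These traces lie in $D$, and they span $M$ over $\mathbb F_Q$. Hence
$$\dim D\ge wQ/\Gamma^T.$$

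Choose a subspace of $D$ of dimension $v=\min\{\dim D,\,m-\tau\}$. The roots of its nonzero elements, together with $\mathbb F_Q$, number at most $(q^v-1)(Q-1)+Q<q^m$. So there is $\beta\in F\setminus\mathbb F_Q$ with $\dim D(\beta)\ge v$. By Lemma 10, there are $\gamma_1,\dots,\gamma_t\in F$ with $\sum_i\gamma_iD(\beta)=F$, where
$$t=\lceil m/v\rceil\le2+m/\dim D.$$

Let $A=\mathbb F_Q\cup(\beta+\mathbb F_Q)$. For a failed node $a$, let $P_a$ be the monic polynomial of degree $Q-1$ that vanishes at the other points of its coset.

If $a\in\beta+\mathbb F_Q$, take $W=P_a\sum_i\gamma_iD$. Its elements have degree at most $Q-1+\epsilon Q<r$. The invariance of $D$ gives $D(a)=D(\beta)$, so $W(a)=F$. Nodes in the coset of $a$ send nothing, and each node of $\mathbb F_Q$ sends at most $tw$ symbols. If $a\in\mathbb F_Q$, replace each $f(X)\in D$ by $f(X-\beta)$ and use $D(a-\beta)=D(\beta)$.

In both cases the bandwidth is at most $Qtw\le nw+m\Gamma^T$. ∎

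**Theorem 12.** *Fix $q$ and $0<R<1/2$. Let $n=2q^\tau$, where $\tau$ is a sufficiently large power of two, and let $k=\lfloor Rn\rfloor$. For every multiple $m\ge2\tau$ of $\tau$, the least bandwidth with which all nodes of some $[n,k]$ RS code over $\mathbb F_{q^m}$ can be repaired linearly is*
$$\Theta\!\left(m+\frac{n\log n}{\log\left(2+(n\log n)/m\right)}\right),$$
*with constants depending only on $q$ and $R$.*

*Proof.* The lower bound is (8). For the upper bound, put $x=2+n\tau/m$. Let $T$ be the largest power of two with $T\le\tau$ and $\Gamma^T\le\Gamma\sqrt x$. Since $\log x=O(\tau)$, we have $T=\Omega(\log x)$. Moreover,
$$m\Gamma^T=O(mx/\log x)=O(m+n\tau/\log x).$$
The claim follows from Proposition 11 and $\tau=\Theta(\log n)$. ∎

We can now state the threshold at rate one half.

**Corollary 13.** *Fix $0<R<1$, let $k=\lfloor Rn\rfloor$, and allow $q$ to depend on $n$. Consider RS codes in which every node has a linear repair scheme of bandwidth $O(n)$.*

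1. *If $R<1/2$, then $m=O(n)$, and $m=n$ is attained for infinitely many $n$.*
2. *If $R>1/2$, then $m\le n\,2^{-\Omega(\sqrt{\log n/\log\log n})}$, and $m\ge n\,2^{-O(\sqrt{\log n\,\log\log n})}$ is attained for infinitely many $n$.*

*Proof.* Part 1) follows from $B\ge m$ and Proposition 11 with $\tau=T=1$. The upper bound in 2) is Theorem 6. For the construction, take $T=1$ and $q=2^{\lceil d\log d\rceil}$ in (13). Then $\log n=\Theta(d^2\log d)$ and $\log(n/m)=O(d\log d)$. ∎

## VI. Examples

Table I lists three codes obtained from Theorem 8. Each evaluation set is an $\mathbb F_2$-subspace and each redundancy is a power of two, so the schemes of [1] and [4] apply to the same codes. The last three columns give the number of bits sent by each helper.

**Table I**

| $(q,T,d,\Delta)$ | $[n,k]$ | Bits per symbol | Theorem 8 | [1] | [4] |
|---|---|---|---|---|---|
| $(16,1,3,6)$ | $[4096,\,2048]$ | 112 | 4 | 10 | 101 |
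| $(16,2,2,6)$ | $[65536,\,32768]$ | 392 | 4 | 25 | 377 |
| $(256,1,2,30)$ | $[65536,\,57344]$ | 248 | 8 | 47 | 235 |

In each case, a random vector $\theta$ yields a valid subspace with probability at least the rate of the code. One rank computation verifies the choice.

## VII. Conclusion

We determined the order of the optimal linear repair bandwidth of RS codes of rate below $1/2$, as a function of the sub-packetization. At every constant rate, we showed that $b$ bits per helper can repair symbols of $n^{1-\tilde\Theta(1/b)}$ bits and no more. Above rate $1/2$, a further obstruction separates RS codes from MDS array codes over every base field.

The lower bounds hold for all evaluation sets, but only for linear schemes. The constructions require special lengths and divisibility conditions on $m$. For rates above $1/2$, a factor $\log b$ remains in the exponent in Corollary 9, and a factor $\log\log n$ in the exponent in Corollary 13. At those rates we also do not know the least $m$ for which the bandwidth can be within a constant factor of the cut-set bound. Theorem 6 shows that it is not $O(n)$, while by [8] a polynomial in $n$ suffices.
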